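\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\Q{\mathcal{Q}}
\def\RR{\mathcal{R}}
\def\dv{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof for the two-fluid Euler--Maxwell system]{A short proof of global stability for the Euler--Maxwell two-fluid system in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Ionescu and Pausader proved that small, localized, irrotational perturbations of a constant neutral state of the two-fluid Euler--Maxwell system in three dimensions stay smooth and decay. We give a short proof of their theorem, with the same hypotheses and conclusions. We do not propagate the atomic norm of the initial data. We propagate instead a rate of convergence for the profile, which reduces the problem to the interaction of two free waves. All the resonances are then estimated together, by the Cauchy--Schwarz inequality and one lemma on the size of the near-resonant set.
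\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}
In the two-fluid description of a plasma, the electrons and the ions form two compressible gases, coupled only through the electromagnetic field that they generate. Let $n,v$ be the density perturbation and the velocity of the electrons, let $\rho,u$ be those of the ions, and let $E,B$ be the electric and magnetic fields. In the normalization of \cite{GIP}, the unknown $U=(n,v,\rho,u,E,B)$ satisfies on $\R^3$
\begin{equation}\label{EM}
\begin{split}
&\partial_tn+\dv((1+n)v)=0,\qquad \ve(\partial_tv+v\cdot\nabla v)+T\nabla n+E+v\times B=0,\\
&\partial_t\rho+\dv((1+\rho)u)=0,\qquad \partial_tu+u\cdot\nabla u+\nabla\rho-E-u\times B=0,\\
&\partial_tB+\nabla\times E=0,\qquad \partial_tE-(C_b/\ve)\nabla\times B=(1+n)v-(1+\rho)u.
\end{split}
\end{equation}
The parameters measure the mass ratio, the temperature ratio and the speed of light. They are fixed in the range
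\begin{equation}\label{param}
0<\ve\le10^{-3},\qquad 1\le T\le100,\qquad C_b\ge6T,
\end{equation}
and all constants may depend on them. We impose Gauss's law and generalized irrotationality,
\begin{equation}\label{constr}
\dv E=\rho-n,\qquad B=\ve\nabla\times v=-\nabla\times u.
\end{equation}

\begin{theorem}[Guo--Ionescu--Pausader \cite{GIP}]\label{main}
Assume \eqref{param}, and let $N_0=10^4$, $\beta=1/100$. There is $\overline\delta>0$ with the following property. If $U^0$ satisfies \eqref{constr} and
\[
\|U^0\|_{H^{N_0}}+\|U^0\|_Z=\delta_0\le\overline\delta,
\]
with $Z$ as in Definition \ref{Zdef}, then \eqref{EM} has a unique solution $U\in C([0,\infty):H^{N_0})$ with $U(0)=U^0$. For all $t\ge0$ this solution satisfies \eqref{constr} and
\[
\|U(t)\|_{H^{N_0}}+(1+t)^{1+\beta/2}\sup_{|\alpha|\le4}\|\partial_x^\alpha U(t)\|_{L^\infty}\lesssim\delta_0.
\]
\end{theorem}

\begin{remark}
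Our proof gives the decay exponent $1.009$ in place of $1+\beta/2=1.005$. It does not show that the profile stays bounded in $Z$, which is an intermediate step in \cite{GIP}. No lemma of \cite{GIP} is assumed. We rely only on Kato's local theory \cite{Ka} and on textbook tools, such as the Mikhlin multiplier theorem and van der Corput's lemma \cite{St}.
\end{remark}

\subsection{Related models and earlier results}
A neutral gas can form singularities from arbitrarily small data \cite{Si}. Guo \cite{Gu} found that the electric field prevents this for an irrotational electron fluid, whose waves are of Klein--Gordon type. For the ion fluid the dispersion degenerates at frequency zero, and Guo--Pausader \cite{GP} compensated for this with a derivative in the nonlinearity. A magnetic field brings in a second speed, and with it spheres of space-time resonances, as Germain \cite{Ge} observed. The electron Euler--Maxwell system was treated by Germain--Masmoudi \cite{GM} and Ionescu--Pausader \cite{IP}.

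The system \eqref{EM} has all of these features. The proof in \cite{GIP}, which extends the method of \cite{IP}, is the only earlier proof of Theorem \ref{main} that we know. Later work on related systems \cite{De,DIP,IL} makes use of rotation vector fields. This requires many angular derivatives of the data, and these are not available in Theorem \ref{main}.

\subsection{Description of the method}
By the energy estimate, it suffices to prove integrable decay. We write the diagonalized solution as $e^{-it\Lambda}f(t)$, and we denote by $f_S$ the part of the profile $f$ that is created at times comparable to $S$.

\subsubsection{Choice of the norms}
A weighted $L^2$ bound implies integrable decay only if the weight is stronger than $|x|$, and resonances destroy such a bound. This is the reason for the two kinds of atoms in the $Z$ norm, and it forces nearly sharp estimates throughout \cite{GIP}. We prove the decay directly, together with two bounds that are far from sharp:
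\[
\|f_S\|_{L^2}\lesssim S^{-4/5},\qquad |\widehat{f_S}(\xi)|\lesssim|\xi|^{-1/2}.
\]
No weighted norm of the Duhamel term is estimated. The spatial localization of $f$ follows from the first bound and finite speed of propagation.

\subsubsection{Analysis of the bilinear operators}
Since the solution decays faster than $1/t$, we can compute $f_S$, up to acceptable errors, with the profile frozen at time $S^{0.99}$. The inputs are then free waves, and the time integral is explicit. After one integration by parts we may take absolute values. What remains is a positive, rotation invariant kernel, and all that we need to know about it is contained in Lemma \ref{measure}. In particular there are no orthogonality arguments, no angular decompositions and no estimates of singular bilinear multipliers. The different kinds of resonances appear only in the proof of that lemma.

Several ingredients are borrowed. The change of variables in Section \ref{secdiag}, the idea of differentiating $\lambda_i^2$ three times in Lemma \ref{disp}, and the list of resonant configurations come from \cite{GIP}. Space-time resonances were introduced in \cite{GMS}, see also \cite{GNT}, and the simultaneous localization in space and frequency follows \cite{IP}. The Duhamel term of two free waves was studied for its own sake in \cite{BG}. Schur's test and sublevel sets of the phase are used in \cite{DIP,De}, and Deng \cite{De} closes his argument with the weight $|x|^{5/6}$, with the help of rotations.

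\subsubsection{Organization of the paper}
Sections \ref{secloc} and \ref{secdiag} contain the energy estimates and the diagonalization. In Section \ref{secboot} we state the bootstrap proposition and deduce the theorem. The proposition is proved in Sections \ref{secI} and \ref{secII}. Appendix \ref{appA} contains the linear estimates, and Appendix \ref{appB} the proof of Lemma \ref{measure}.

\section{Energy estimates and local theory}\label{secloc}

Let $e^{tA}$ be the solution operator of the linearization of \eqref{EM} at $U=0$.

\begin{proposition}\label{local}
(i) Data in a small ball of $H^{N_0}$ generate unique solutions of \eqref{EM}, continuous in $H^{N_0}$, on a time interval of fixed length. The constraints \eqref{constr} are preserved by this flow and by $e^{tA}$.

(ii) As long as the solution is small in $H^{N_0}$,
\begin{align}
\|U(t)\|_{H^{N_0}}&\lesssim\|U(0)\|_{H^{N_0}}\exp\Big(C\int_0^t\|U(s)\|_{W^{1,\infty}}\,ds\Big),\label{energy}\\
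\|U(t)\|_{L^2(|x|\ge R+C_0|t|)}&\lesssim\|U(0)\|_{L^2(|x|\ge R)}\qquad\text{for all }R\ge0.\label{fsp}
\end{align}
The bound \eqref{fsp} also holds for $e^{tA}$, for all $t\in\R$.
\end{proposition}

\begin{proof}
Multiply the equations for $n,v,\rho,u,E,B$ by $T,1+n,1,1+\rho,1,C_b/\ve$. The system becomes
\[
A^0(U)\partial_tU+\sum_jA^j(U)\partial_jU=JU+O(|U|^2),
\]
with smooth coefficients, where $A^0,A^j$ are symmetric, $A^0$ is positive, and $J$ is constant and antisymmetric. Such systems are locally well posed in $H^s(\R^3)$, $s\ge3$, for a time that depends only on the size of the data \cite{Ka}. We differentiate $\sum_{|\alpha|\le N_0}\int A^0\partial^\alpha U\cdot\partial^\alpha U$ in time. The matrix $J$ does not contribute, and the usual product and commutator estimates give \eqref{energy}.

The quantities $\dv E+n-\rho$ and $\dv B$ do not depend on time. The divergence-free field $X=B-\ve\nabla\times v$ solves $\partial_tX=\nabla\times(v\times X)$, so it stays zero by an $L^2$ estimate. The same holds for $B+\nabla\times u$. For the linear flow all four quantities are constant.

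Finally, $\partial_t\mathfrak e+\dv\mathfrak j=0$, where
\begin{align*}
2\mathfrak e&=Tn^2+\ve(1+n)|v|^2+\rho^2+(1+\rho)|u|^2+|E|^2+(C_b/\ve)|B|^2,\\
\mathfrak j&=(Tn+\ve|v|^2/2)(1+n)v+(\rho+|u|^2/2)(1+\rho)u+(C_b/\ve)E\times B.
\end{align*}
Since $\mathfrak e\approx|U|^2$ and $|\mathfrak j|\le C_0\mathfrak e$, integration over the exterior of a cone gives \eqref{fsp}. For the linear flow we keep only the quadratic parts of $\mathfrak e$ and $\mathfrak j$.
\end{proof}

\section{Derivation of the dispersive system}\label{secdiag}

A symbol $q$ has \emph{order zero} if $|\partial^\alpha q(\xi)|\lesssim_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$. The letter $q$ always denotes such a symbol, possibly matrix valued. For $r\ge0$ let $\psi\in(0,1]$ be the positive root of
\begin{equation}\label{psi}
\ve\psi^2+\big(1-\ve+(T-\ve)r^2\big)\psi=1.
\end{equation}
As a function of $\xi$, with $r=|\xi|$, it is a smooth symbol of order $-2$, equal to $1$ at the origin. The dispersion relations $\Lambda_\sigma(\xi)=\lambda_\sigma(|\xi|)\ge0$, $\sigma\in\{i,e,b\}$, are defined by
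\[
\lambda_i^2=1+r^2-\psi,\qquad \lambda_e^2=\frac{1+Tr^2}{\ve}+\psi,\qquad \lambda_b^2=\frac{1+C_br^2}{\ve}+1.
\]
We have $\lambda_i\approx r$ and $\lambda_e\approx\lambda_b\approx\jb r$. We call $i$ the ion branch, and $e,b$ the Klein--Gordon branches.

\begin{proposition}\label{diag}
For $U$ satisfying \eqref{constr} there is a change of variables $W=(W_\mu)_\mu=q(D)U$, $U=q'(D)W$, which turns \eqref{EM} into
\begin{equation}\label{sys}
(\partial_t+i\Lambda_{\mu_0})W_{\mu_0}=\sum\Lambda_{\mu_0}q_0(D)\big[q_1(D)W_{\mu_1}\cdot q_2(D)W_{\mu_2}\big].
\end{equation}
The sum is finite, and each $\Lambda_\mu$ is one of $\pm\Lambda_i,\pm\Lambda_e,\pm\Lambda_b$. The same change of variables turns $e^{tA}$ into $e^{-it\Lambda}$, where $\Lambda=\operatorname{diag}(\Lambda_\mu)$.
\end{proposition}

\begin{proof}
By \eqref{constr}, the nonlinear terms in $\partial_tv$ and $\partial_tu$ are $-\nabla|v|^2/2$ and $-\nabla|u|^2/2$. The pairs $\mathbf d=(\sqrt\ve\,n,\rho)$ and $\mathbf p=-|\nabla|^{-1}(\sqrt\ve\dv v,\dv u)$ therefore satisfy
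\begin{align*}
\partial_t\mathbf d-|\nabla|\mathbf p&=-\big(\sqrt\ve\dv(nv),\dv(\rho u)\big),\\
\partial_t\mathbf p+|\nabla|^{-1}M\mathbf d&=-\tfrac12|\nabla|\big(\sqrt\ve\,|v|^2,|u|^2\big),\qquad
M=\begin{pmatrix}(1+Tr^2)/\ve&-\ve^{-1/2}\\-\ve^{-1/2}&1+r^2\end{pmatrix}.
\end{align*}
By \eqref{psi}, $M$ has the eigenvalues $\lambda_i^2,\lambda_e^2$, with unit eigenvectors $\mathbf e_i,\mathbf e_e$ in the directions $(\sqrt\ve\psi,1)$ and $(1,-\sqrt\ve\psi)$.

Let $\mathbb P$ be the projection onto divergence-free fields, and let $\mathbf a=\ve\mathbb Pv=-\mathbb Pu$. Then $B=\nabla\times\mathbf a$, $\partial_t\mathbf a=-\mathbb PE$ and $\partial_t\mathbb PE=\Lambda_b^2\mathbf a+\mathbb P(nv-\rho u)$. We let $W$ consist of the components of
\[
U_\sigma=\mathbf e_\sigma\cdot\big(|\nabla|^{-1}\Lambda_\sigma\mathbf d+i\mathbf p\big)\quad(\sigma=i,e),\qquad U_b=\Lambda_b\mathbf a-i\mathbb PE,
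\]
and of their complex conjugates. Since $|\xi|/\Lambda_\sigma$ and $1/\Lambda_b$ have order zero, we obtain \eqref{sys}. The same computation applies to the linearized system.

The map $U\mapsto W$ has order zero because of the identities
\[
n-\psi\rho=(1-\psi)\rho-\dv E,\qquad \Lambda_b^2\mathbf a=\mathbb P(v-u)+(C_b/\ve)\nabla\times B.
\]
The first of these is used at low frequencies, where $1-\psi=O(r^2)$. Conversely,
\[
\mathbf d=\sum_{\sigma=i,e}\mathbf e_\sigma|\nabla|\Lambda_\sigma^{-1}\Re U_\sigma,\quad \mathbf p=\sum_{\sigma=i,e}\mathbf e_\sigma\Im U_\sigma,\quad \mathbf a=\Lambda_b^{-1}\Re U_b,\quad \mathbb PE=-\Im U_b.
\]
The remaining part of $E$ is $-\nabla|\nabla|^{-2}(\rho-n)$. It is of order zero in $W$ because the contribution of $U_i$ to $\rho-n$ carries the factor $1-\psi$.
\end{proof}

\section{Definitions and the main proposition}\label{secboot}

The letters $K,R,S$ denote powers of $2$, with $R,S\ge1$. We write $\|\cdot\|_p$ for the $L^p$ norm. Let $\varphi:\R\to[0,1]$ be smooth and even, with $\varphi=1$ on $[-5/4,5/4]$ and $\varphi=0$ outside $[-8/5,8/5]$. We also view it as a radial function on $\R^3$. Let $P_K$ have the symbol $\varphi(\xi/K)-\varphi(2\xi/K)$, and let $\widetilde P_K=P_{K/2}+P_K+P_{2K}$.

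\begin{definition}[\cite{GIP}]\label{Zdef}
Let $\varphi^K_R(x)=\varphi(x/R)-\varphi(2x/R)$ if $R>\max(1,1/K)$, and $\varphi^K_R(x)=\varphi(x/R)$ if $R=\max(1,1/K)$. Then
\[
\|F\|_Z=\sup_{K,\ R\ge\max(1,1/K)}\ \inf_{\varphi_R^KP_KF=h_1+h_2}(K^{\beta/2}+K^{10})\big([h_1]_1+\max(K,1/K)^{10}[h_2]_2\big),
\]
where
\begin{align*}
[h]_1&=R^{1+\beta}\|h\|_2+\min(K,1)^{1/2-\beta}\|\widehat h\|_\infty,\\
[h]_2&=R^{1-\beta}\|h\|_2+\|\widehat h\|_\infty+R^{3/2-4\beta}\sup_{1/R\le\varrho\le K,\ \zeta\in\R^3}\varrho^{-2}\|\widehat h\|_{L^1(|\xi-\zeta|\le\varrho)}.
\end{align*}
\end{definition}

This norm is applied only to the initial data, through Lemma \ref{data}. We measure decay in the norm
\[
\|F\|_Y=\sum_K\jb K^4\|P_KF\|_\infty.
\]
It controls the $W^{4,\infty}$ norm, and multipliers of order zero are bounded on $Y$.

The profile is $f(t)=e^{it\Lambda}W(t)$. Let $\varphi_1=\varphi$ and $\varphi_S(s)=\varphi(s/S)-\varphi(2s/S)$ for $S\ge2$. We write
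\[
f(t)=f(0)+\sum_Sf_S(t),\qquad f_S(t)=\int_0^t\varphi_S(s)\,\partial_sf(s)\,ds.
\]
The function $f_S(t)$ is constant for $t\ge2S$, and it vanishes if $S>\max(1,2t)$.

\begin{proposition}\label{boot}
Let $U\in C([0,T_0]:H^{N_0})$ solve \eqref{EM}, with data as in Theorem \ref{main}. Let $\delta_1\ge\delta_0$ be sufficiently small. Assume that, for all $S$ and all $t\in[0,T_0]$,
\begin{equation}\label{hyp}
\|U(t)\|_{H^{N_0}}+S^{4/5}\|f_S(t)\|_2+\jb t^{1.01}\|e^{-it\Lambda}f_S(t)\|_Y\le\delta_1.
\end{equation}
Then, for the same $S$ and $t$,
\begin{equation}\label{concl}
S^{4/5}\|f_S(t)\|_2+\jb t^{1.01}\|e^{-it\Lambda}f_S(t)\|_Y\lesssim\delta_1^2.
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{main}}
Let $\delta_1=C_*\delta_0$, with $C_*$ large, and suppose that \eqref{hyp} holds on $[0,T_0]$. Summing over $S$ and using \eqref{data3}, we get
\begin{equation}\label{decay}
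\|U(t)\|_{W^{4,\infty}}\lesssim\|e^{-it\Lambda}f(0)\|_Y+\sum_S\|e^{-it\Lambda}f_S(t)\|_Y\lesssim\delta_1\jb t^{-1.009}.
\end{equation}
By \eqref{energy} and \eqref{concl}, the left-hand side of \eqref{hyp} is at most $C(\delta_0+\delta_1^2)\le\delta_1/2$. Its supremum over $S$ is continuous in $t$, since $H^6\subset Y$ and only finitely many $f_S$ are nonzero on a bounded interval. By Proposition \ref{local} and continuity, the solution is global, and \eqref{hyp} and \eqref{decay} hold for all times. \qed

\section{Proof of Proposition \ref{boot}, I: reduction to free waves}\label{secI}

\subsection{First reductions}
We argue by induction on $S$, and we add to \eqref{concl} the conclusion
\begin{equation}\label{Finf}
|\xi|^{1/2}|\widehat{f_S}(t,\xi)|\lesssim\delta_1^2\qquad\text{if }2S\le t\le T_0.
\end{equation}
Since $\delta_1$ is small, we may assume that the left-hand side of \eqref{Finf} is at most $\delta_1$ for all smaller values of $S$. The estimates below are bilinear, so from now on we divide the inputs by $\delta_1$ and omit this factor.

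Fix $t$, $S\le\max(1,2t)$, one term of \eqref{sys}, and an output frequency $K_0$. Write $\Lambda_{\mu_0}=-\iota_0\Lambda_{\sigma_0}$ and $\Lambda_{\mu_j}=\iota_j\Lambda_{\sigma_j}$ for $j=1,2$, with signs $\iota_0,\iota_1,\iota_2$. Let
\[
N=S^{1/5000},\qquad a=\lambda_{\sigma_0}(K_0),\qquad \chi_0=\varphi_S\mathbf 1_{[0,t]},\qquad \|\phi\|_*=\|e^{-it\Lambda_{\mu_0}}\phi\|_\infty.
\]
Powers of $N$ will absorb all logarithms. For profiles $F,G$, which may depend on $s$, define
\begin{align*}
\Q_s(F,G)&=q_1(D)e^{-is\Lambda_{\mu_1}}F_{\mu_1}\cdot q_2(D)e^{-is\Lambda_{\mu_2}}G_{\mu_2},\\
\B_\chi(F,G)&=\int\chi(s)\,e^{is\Lambda_{\mu_0}}\Lambda_{\mu_0}q_0(D)P_{K_0}\Q_s(F,G)\,ds.
\end{align*}
The components of $f_S(t)$ are sums of the functions $\phi=\B_{\chi_0}(f,f)$.

The energy bound gives $\|P_{K_0}\Q_s(f,f)\|_1\lesssim\jb{K_0}^{-N_0}$. By Bernstein's inequality and \eqref{d43},
\[
K_0^{-3/2}\|\phi\|_2+\|\widehat\phi\|_\infty\lesssim S\jb{K_0}^{1-N_0},\qquad \|\phi\|_*\lesssim(S/\jb t)^{4/3}K_0^{1/3}\jb{K_0}^{4-N_0}.
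\]
These bounds suffice if $S$ is bounded. They also suffice for the sum over $K_0\notin[S^{-5},N]$, because $N^{N_0}=S^2$. So we assume that $S$ is large and that $S^{-5}\le K_0\le N$. There are $O(\log S)$ such frequencies, and $N^5\lesssim t^{0.001}$. It is therefore enough to prove
\begin{align}
\|\phi\|_2&\lesssim N^{-1}S^{-4/5},\label{G1}\\
\|\phi\|_*&\lesssim t^{-1.011},\label{G2}\\
K_0^{1/2}\|\widehat\phi\|_\infty&\lesssim1\qquad\text{if }t\ge2S.\label{G3}
\end{align}

In Fourier variables we let $\xi_0+\xi_1+\xi_2=0$ and
\[
r_j=|\xi_j|,\qquad V_j=\iota_j\nabla\Lambda_{\sigma_j}(\xi_j),\qquad \Phi=\sum_{j=0}^2\iota_j\lambda_{\sigma_j}(r_j).
\]
Then
\begin{equation}\label{Fourier}
\widehat{\B_\chi(F,G)}(-\xi_0)=a\iint\chi(s)e^{-is\Phi}\,\mathfrak q\,\widehat{F}_{\mu_1}(s,\xi_1)\widehat{G}_{\mu_2}(s,\xi_2)\,d\xi_1ds,
\end{equation}
where $\mathfrak q$ is a product of symbols of order zero in $\xi_0,\xi_1,\xi_2$, supported where $r_0\in[K_0/4,4K_0]$. For fixed $\xi_0$ we have $\nabla_{\xi_1}\Phi=V_1-V_2$. In bipolar coordinates,
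\begin{equation}\label{bipolar}
\int H(r_1,r_2)\,d\xi_1=\frac{2\pi}{r_0}\iint_{|r_1-r_2|\le r_0\le r_1+r_2}H(r_1,r_2)\,r_1r_2\,dr_1dr_2.
\end{equation}
Lemma \ref{disp} gives $r\lesssim N\lambda_\sigma'(r)$ for $r\lesssim N$. Integrating first in $r_2$, we find for $r_0\approx K_0$, $K_1\le N$ and $\eta>0$ that
\begin{equation}\label{sublevel}
\big|\{\xi_1:\ r_1\approx K_1,\ |\Phi|\le\eta\}\big|\lesssim NK_1^2\eta/K_0.
\end{equation}

\subsection{Localization of the profile}
For $R\le t/2$ we define the profile frozen at time $R$,
\[
f^R=f(0)+\sum_{S'\le R}f_{S'}(t)=-\int_0^{2R}R^{-1}\varphi'(s/R)f(s)\,ds.
\]
By \eqref{hyp} and \eqref{data3},
\begin{equation}\label{frozen}
\|f(s)-f^R\|_2\lesssim R^{-4/5},\quad \|e^{-is\Lambda}f(s)\|_Y+\|e^{-is\Lambda}f^R\|_Y\lesssim s^{-1.009}\quad\text{for }2R\le s\le t.
\end{equation}
Let $C_1=1+4C_0$, and let $R_*$ be the largest dyadic number not exceeding $S^{0.99}$. Define
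\[
g_{K,R}=\widetilde P_K\big[\varphi(x/(2C_1R))\,P_Kf^R\big],\qquad g=\sum_{S^{-0.95}\le K\le N}g_{K,R_*}.
\]

\begin{lemma}\label{loc}
We have $\|f(s)\|_{4/3}\lesssim1$ for $s\in[0,t]$, and $\|f^{R_*}-g\|_2\lesssim S^{-0.94}$. If $S^{0.02}\max(1,1/K)\le R\le R_*$, then
\begin{equation}\label{gKR}
\|g_{K,R}-P_Kf^R\|_2\lesssim R^{-0.99},\qquad |\partial^\alpha\widehat{g_{K,R}}|\lesssim_\alpha K^{-1/2}R^{|\alpha|}\log S.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde f(s)=e^{-sA}U(s)$, so that $f=q(D)\tilde f$ and $\tilde f=q'(D)f$. Two applications of \eqref{fsp}, followed by \eqref{data1}, give
\begin{equation}\label{tail}
\|\tilde f(s)\|_{L^2(|x|\ge C_1R)}\lesssim R^{-0.99}\qquad\text{if }s\le2R.
\end{equation}
The average $q'(D)f^R$ satisfies the same bound. For $s\ge2R$ we combine this with \eqref{frozen}, and conclude that $\|\tilde f(s)\|_{L^2(|x|\ge C_1R)}\lesssim R^{-4/5}$ for all $s\le t$ and all $R$. By H\"older's inequality, $\|\tilde f(s)\|_{4/3}\lesssim\sum_RR^{3/4-4/5}\lesssim1$. Mikhlin's theorem transfers this bound to $f(s)$.

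The first bound in \eqref{gKR} follows from \eqref{tail}. Indeed, the kernel of $P_Kq(D)$ has $L^1$ norm $O((KR)^{-100})=O(S^{-2})$ on $|x|\ge R$. For $\alpha=0$ the second bound follows from \eqref{data2} and the induction hypothesis \eqref{Finf}. Each derivative costs $O(R)$, because of the spatial cutoff and because $1/K\le R$.

Finally, $\|P_Kf^{R_*}\|_2\lesssim\min(K^{0.99}+K\log S,K^{-N_0})$, by \eqref{data1}, \eqref{Finf} and the energy bound. We use this for $K\notin[S^{-0.95},N]$, and \eqref{gKR} for the other $K$, to estimate $f^{R_*}-g$.
\end{proof}

\begin{lemma}\label{crude}
For $s\in\operatorname{supp}\chi_0$,
\begin{equation}\label{Q2}
\|\Q_s(f,f)\|_2\lesssim N^4S^{-4/3}.
\end{equation}
If $|\chi|\le|\chi_0|$ and $F$ is one of $f$, $g$, $g_{K,R}$ with $K\le N$, then
\begin{equation}\label{triv}
\|\B_\chi(F,G)\|_*+\|\B_\chi(G,F)\|_*\lesssim N^5t^{-4/3}S\sup_{s\in\operatorname{supp}\chi}\|G(s)\|_2.
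\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{loc}, $\|F\|_{4/3}+\|F\|_2\lesssim\log S$. We interpolate \eqref{d43} with the $L^2$ bound for frequencies $O(N)$, and we use the energy bound for the higher frequencies of $f$. This gives
\[
\|q(D)e^{-is\Lambda}F\|_p\lesssim(N^3S^{-4/3})^{1-2/p}\log S,\qquad 2\le p\le4.
\]
The case $p=4$ proves \eqref{Q2}. If $t\ge4S$, then \eqref{triv} follows from \eqref{d43} and $\|\Q_s(F,G)\|_1\lesssim\|F\|_2\|G\|_2$. If $t\le4S$, we use the $L^{8/7}\to L^8$ form of \eqref{d43}, then Bernstein's inequality, and the case $p=8/3$ above:
\[
\|\B_\chi(F,G)\|_*\lesssim N^{1+\frac94+\frac38}\int\frac{|\chi(s)|}{\jb{t-s}}\|\Q_s(F,G)\|_{8/7}\,ds\lesssim N^5S^{-1/3}\sup\|G(s)\|_2.\qedhere
\]
\end{proof}

\subsection{Freezing the inputs}
We first smooth the time cutoff. If $a>S^{-0.47}$, let
\[
\tau=S^{0.3}/a\le S^{0.77},\qquad \chi(s)=\chi_0(s)\big[1-\varphi((t-s)/\tau)\big].
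\]
If $a\le S^{-0.47}$, let $\chi=\chi_0$. In both cases $\chi=\varphi_S$ when $t\ge2S$. From \eqref{gKR} and \eqref{sublevel} we also record that, for fixed $\xi_0$ with $r_0\approx K_0$,
\begin{equation}\label{gsub}
\int_{|\Phi|\le\eta}|\widehat g(\xi_j)|^2\,d\xi_1\lesssim N^3\eta/K_0,\qquad j=1,2.
\end{equation}

\begin{lemma}\label{freeze}
The function $\B_{\chi_0}(f,f)-\B_\chi(g,g)$ satisfies \eqref{G1}--\eqref{G3}.
\end{lemma}

\begin{proof}
The function $\B_{\chi_0-\chi}(f,f)$ vanishes unless $t<2S$. By \eqref{Q2} its $L^2$ norm is $O(a\tau N^4S^{-4/3})=O(N^4S^{-1.03})$. This gives \eqref{G1}, and \eqref{G2} follows by Bernstein's inequality. It remains to estimate $\B(f,f)-\B(g,g)$, where $\B=\B_\chi$.

\emph{The bound \eqref{G1}.} With $F=f^{R_*}$ and $G=F-g$, the difference equals
\[
\B(f-F,f)+\B(F,f-F)+\B(G,F)+\B(F,G)-\B(G,G).
\]
In the first four terms we put $f-F$ or $G$ in $L^2$, and the other wave in $L^\infty$. By \eqref{frozen} and Lemma \ref{loc} they are $O(NS\cdot S^{-1.009}S^{-0.792})=O(N^{-4}S^{-4/5})$. By Bernstein's inequality the last term is $O(N^3S\|G\|_2^2)=O(N^3S^{-0.88})$.

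\emph{The bound \eqref{G2}.} Let $h(s)=f(s)-g$, so that $\|h(s)\|_2\lesssim S^{-0.79}$ on the support of $\chi$. The difference is $\B(h,f)+\B(g,h)$, and \eqref{triv} bounds it by $N^5t^{-4/3}S^{0.21}\lesssim t^{-1.1}$.

\emph{The bound \eqref{G3}.} The difference is $\B(h,h)+\B(g,h)+\B(h,g)$. The Fourier transform of the first term is $O(NS^{1-1.58})$. For the other two we use \eqref{Fourier}, the Cauchy--Schwarz inequality and \eqref{gsub}. The region $|\Phi|\le S^{-1/2}$ contributes at most
\[
CN^{5/2}K_0^{-1/2}\,S\cdot S^{-1/4}S^{-0.79}.
\]
In the region $|\Phi|>S^{-1/2}$ we first integrate by parts in $s$. Only frequencies $O(N)$ of $\partial_sh=\partial_sf$ occur, and their $L^2$ norm is $O(N^5S^{-4/3})$ by \eqref{Q2}. This region contributes at most
\[
CN^{5/2}K_0^{-1/2}\,S^{1/4}\big(S^{-0.79}+N^5S^{-1/3}\big).
\]
All three contributions are $O(K_0^{-1/2})$.
\end{proof}

\begin{lemma}\label{lowion}
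If $a\le S^{-0.47}$, then $\phi=\B_{\chi_0}(f,f)$ satisfies \eqref{G1}--\eqref{G3}.
\end{lemma}

\begin{proof}
Here $\sigma_0=i$ and $a\approx K_0$. By \eqref{Q2}, $\|\phi\|_2\lesssim aN^4S^{-1/3}\le N^4S^{-0.803}$, which gives \eqref{G1}. If $t\le S^{1.4}$, then $\|\phi\|_*\lesssim K_0^{3/2}\|\phi\|_2\lesssim S^{-1.5}\le t^{-1.07}$. If $t\ge S^{1.4}$, then \eqref{d43} gives $\|\phi\|_*\lesssim K_0^{4/3}St^{-4/3}\lesssim S^{0.38}t^{-4/3}\le t^{-1.06}$.

For \eqref{G3} we may replace $f$ by $g$, in view of Lemma \ref{freeze}. The time integral in \eqref{Fourier} is then $O(\min(S,|\Phi|^{-1}))$. By \eqref{gsub}, the Fourier transform is $O(aN^4/K_0)=O(N^4)$. This suffices, since $K_0^{1/2}N^4\lesssim1$.
\end{proof}

\section{Proof of Proposition \ref{boot}, II: resonant interactions}\label{secII}

It remains to prove \eqref{G1}--\eqref{G3} for $\B_\chi(g,g)$ when $a>S^{-0.47}$. Given $K_0,K_1,K_2\le N$ and $\kappa,\gamma>0$, let $K=\min(K_1,K_2)$ and
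\begin{gather*}
\RR=\big\{r_j\in[K_j/4,4K_j]\ (j=0,1,2),\quad|V_1-V_2|\le\kappa,\quad|\Phi|\le\gamma a\big\},\\
w=K_0\min(S,|\Phi|^{-1})\mathbf 1_{\RR}.
\end{gather*}
For $\{j,j'\}=\{1,2\}$ we define
\[
I_0=\sup_{\xi_0}\int w\,d\xi_1,\qquad I_j=\sup_{\xi_j}\int w\,d\xi_{j'},\qquad I=\iint w\,d\xi_1d\xi_2.
\]
The following lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{measure}
Let $S$ be large and $\kappa,\gamma\le N^{-40}$. If $\RR\ne\emptyset$, then $a\approx K_0$ and $\lambda'_{\sigma_0}(K_0)\approx1$. Moreover,
\begin{equation}\label{slices}
I_0\lesssim N^{12}\frac{K_1K_2}{K_0}\kappa,\qquad I_j\lesssim N^{12}\frac{K_0K_{j'}}{K_j}\kappa^2,\qquad I\lesssim N^{12}K\kappa^2(\kappa+\gamma).
\end{equation}
If $K_0\ge N^4K\kappa$, the bound for $I$ holds with an additional factor $K_0$.
\end{lemma}

\subsection{Reduction to a positive kernel}
Fix $K_1,K_2\in[S^{-0.95},N]$, and choose a dyadic $R_0\approx(S/K)^{1/2}$. Then \eqref{gKR} applies to both frequencies for all $R\in[R_0,R_*]$, and $\|g_{K_j,R}-g_{K_j,R/2}\|_2\lesssim R^{-4/5}$ for $R>R_0$. We telescope in $R$. This writes $\B_\chi(g,g)$ as a sum of $O(\log^3S)$ functions $\phi=\B_\chi(G_1,G_2)$, where $(G_1,G_2)=(g_{K_1,R},g_{K_2,R})$ with $R=R_0$, or $(G_1,G_2)$ is one of
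\[
(g_{K_1,R}-g_{K_1,R/2},\ g_{K_2,R}),\qquad(g_{K_1,R/2},\ g_{K_2,R}-g_{K_2,R/2}),\qquad R_0<R\le R_*.
\]
Both $G_1$ and $G_2$ obey the derivative bounds in \eqref{gKR}. In addition, for one index $j$,
\[
\|G_j\|_2\lesssim m,\qquad\text{where } m=R^{-4/5}\text{ if }R>R_0,\quad m=K\log S\text{ if }R=R_0.
\]
We take
\[
\kappa=4NR/S\le4N^{-49},\qquad\gamma=NS^{-0.3}.
\]

For $|\alpha|\ge2$ we have $|s\partial_{\xi_1}^\alpha\Phi|\lesssim SK^{1-|\alpha|}\lesssim R^{|\alpha|}$. By Lemma \ref{ibp}, with $H=s\kappa/(2R)\ge N$, we may insert the factor $\varphi(2|V_1-V_2|/\kappa)$ in \eqref{Fourier} at the cost of an error $O(S^{-100})$. This factor and the inputs do not depend on $s$. The time integral satisfies
\[
\Big|\int\chi(s)e^{-is\Phi}ds\Big|\lesssim_k\min(S,|\Phi|^{-1})\jb{\tau\Phi}^{-k}
\]
for every $k$, and $\gamma a=N/\tau$. Since $a\approx K_0$ unless $\RR$ is empty, we conclude that
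\begin{equation}\label{positive}
|\widehat\phi(-\xi_0)|\lesssim\int w\,|\widehat G_1(\xi_1)||\widehat G_2(\xi_2)|\,d\xi_1+S^{-100}.
\end{equation}
The last term is harmless wherever we use \eqref{positive}, and we omit it.

\subsection{Proof of \eqref{G3}}
By \eqref{sublevel}, $I_0\lesssim N^2K^2\le N^2K_1K_2$. The geometric mean of this bound and \eqref{slices} is $N^7K_1K_2(\kappa/K_0)^{1/2}$. Hence
\begin{equation}\label{sup}
K_0^{1/2}\|\widehat\phi\|_\infty\lesssim K_0^{1/2}(K_1K_2)^{-1/2}I_0\log^2S\lesssim N^9\kappa^{1/2}\lesssim N^{-15}.
\end{equation}

\subsection{Proof of \eqref{G1}}
We bound $\widehat G_{j'}$ pointwise, and apply the Cauchy--Schwarz inequality with the weight $w$:
\begin{equation}\label{schur}
\|\phi\|_2\lesssim K_{j'}^{-1/2}(I_0I_j)^{1/2}m\log S\lesssim N^{13}\kappa^{3/2}m.
\end{equation}
If $R>R_0$, this is $O(N^{15}(R/S)^{7/10}S^{-4/5})=O(N^{-20}S^{-4/5})$. If $R=R_0$, then $\kappa\approx N(SK)^{-1/2}$, and \eqref{schur} is $O(N^{15}S^{-3/4}K^{1/4})$. This is $O(S^{-0.82})$ when $K\le S^{-0.3}$.

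Finally, let $R=R_0$ and $K>S^{-0.3}$. Then $\kappa\lesssim\gamma$. If $\RR\neq\emptyset$, then $K_0\gtrsim S^{-0.47}$, so $K_0\ge N^4K\kappa$. We bound both inputs pointwise and use the last statement of Lemma \ref{measure}:
\[
\|\phi\|_2^2\lesssim(K_1K_2)^{-1}I_0I\log^4S\lesssim N^{25}K\kappa^3\gamma\lesssim N^{29}S^{-1.65}\le S^{-1.64}.
\]
In each case the bound survives the sum over $O(\log^3S)$ terms.

\subsection{Proof of \eqref{G2}}
We show that $\|\phi\|_*\lesssim t^{-1.014}$. If $S\le t^{0.3}$ or $m\le S^{-0.69}$, then \eqref{triv} gives
\[
\|\phi\|_*\lesssim N^5t^{-4/3}S\min(1,m)\lesssim t^{-1.02}.
\]
So assume that $S>t^{0.3}$, that $m>S^{-0.69}$, and that $\RR\ne\emptyset$. If $R>R_0$, then $R\le S^{0.8625}$. If $R=R_0$, then $K\ge S^{-0.7}$. In both cases
\begin{equation}\label{small}
\kappa+\gamma\lesssim NS^{-0.137},\qquad\kappa^2m\lesssim N^3S^{-0.965}.
\end{equation}

All three frequencies exceed $1/S$, so \eqref{Fourier} gives $|\partial^\alpha\widehat\phi|\lesssim S^{2+|\alpha|}$. Let
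\[
R'=\max\big(S,(t/K_0)^{1/2}\big),\qquad\nu=NR'/t.
\]
We apply Lemma \ref{ibp} at the scale $R'$ to the phase $x\cdot\xi-t\Lambda_{\mu_0}(\xi)$. Up to an error $O(t^{-2})$, only frequencies with $|\nabla\Lambda_{\mu_0}(\xi)-x/t|\le2\nu$ contribute to $e^{-it\Lambda_{\mu_0}}\phi(x)$. Since $|\nabla\Lambda_{\mu_0}|\approx1$, these lie in a cone $\Gamma$ of solid angle $O(\nu^2)$. It thus suffices to estimate $\|\widehat\phi\|_{L^1(\Gamma)}$.

If $R'>S$, then $\nu^2=N^2/(tK_0)$. By \eqref{sup} and \eqref{small},
\[
\|\widehat\phi\|_{L^1(\Gamma)}\lesssim\nu^2K_0^3\|\widehat\phi\|_\infty\lesssim N^{13}t^{-1}S^{-0.068}\lesssim t^{-1.019}.
\]
If $R'=S$, then $S^2\ge t/N$, so $S\ge t^{0.49}$. Since $w$ is invariant under simultaneous rotations, its integral over $-\xi_0\in\Gamma$ is $O(\nu^2I)$. By \eqref{positive}, the Cauchy--Schwarz inequality, \eqref{slices} and \eqref{small},
\begin{align*}
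\|\widehat\phi\|_{L^1(\Gamma)}&\lesssim K_{j'}^{-1/2}(\nu^2I\,I_j)^{1/2}m\log S\lesssim N^{14}\nu\,\kappa^2(\kappa+\gamma)^{1/2}m\\
&\lesssim N^{19}t^{-1}S^{-0.033}\lesssim t^{-1.014}.
\end{align*}
This completes the proof of Proposition \ref{boot}. \qed

\appendix

\section{The dispersion relations and linear estimates}\label{appA}

The formulas in Section \ref{secdiag} show that $\lambda_i<\lambda_e<\lambda_b$ on $(0,\infty)$ and that $\lambda_e(0)=\lambda_b(0)$. The slopes at infinity, $1$, $\sqrt{T/\ve}$ and $\sqrt{C_b/\ve}$, are distinct. Also $|\partial^\alpha\Lambda_\sigma(\xi)|\lesssim|\xi|^{1-|\alpha|}$ for $|\alpha|\ge1$. To compare waves with the same speed we use the Legendre transform
\[
\ell_\sigma(r)=\lambda_\sigma(r)-r\lambda_\sigma'(r).
\]

\begin{lemma}\label{disp}
(i) We have $\lambda_i(r)=rc(r)$, where $c\ge1$ is smooth and even, and $-c'(r)\approx r\jb r^{-4}$. For $r>0$,
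\[
1\lesssim\lambda_i'\le c(0)\le\sqrt{2T},\qquad0<\ell_i\le1,\qquad|\lambda_i''|\le5T.
\]
Moreover $|\lambda_i''|\approx r$ near $0$, $|\lambda_i''|\approx r^{-3}$ near infinity, and all zeros of $\lambda_i''$ are simple.

(ii) For $\sigma\in\{e,b\}$ we have $\lambda_\sigma'\approx r/\jb r$, $\lambda_\sigma''\approx\jb r^{-3}$ and $\ell_\sigma\approx\jb r^{-1}$. If $\lambda_\sigma'(r)\le c(0)$, then $\lambda_\sigma''(r)\ge30T$ and $\ell_\sigma(r)\ge30$.

(iii) If $\lambda_b'(r)=\lambda_e'(r')$, then $\lambda_b''(r)>\lambda_e''(r')$. If in addition $r>0$, then $r<r'$ and $\ell_b(r)>\ell_e(r')$.
\end{lemma}

\begin{proof}
Let $z=r^2$ and $T'=T-\ve$, and denote derivatives in $z$ by dots. From \eqref{psi},
\[
T'z\psi=(1-\psi)(1+\ve\psi)\le1,\qquad\dot\psi=-\frac{T'\psi^2}{1+\ve\psi^2},\qquad\ddot\psi=\frac{2T'^2\psi^3}{(1+\ve\psi^2)^3}.
\]
In particular $1\le(1+Tz)\psi\le1.003$.

(i) We have $c^2=1+T'\psi/(1+\ve\psi)$, which gives the claims about $c$. Next, $\lambda_i'=c+rc'=(1-\dot\psi)/c$ lies in $[1/c,c]$, and $\ell_i=-r^2c'>0$. Also
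\[
\lambda_i\ell_i=1-\psi+z\dot\psi\le\min(1,\lambda_i^2)\le\lambda_i.
\]
Since $r/c\le1.001/(T'\psi)$ and $2\lambda_i'|\dot c|\le2c|\dot c|\le T'^2\psi^2$, the two terms of
\[
\lambda_i''=-(r/c)\big(2\ddot\psi+2\lambda_i'\dot c\big)
\]
have size at most $4.01T$ and $1.01T$. They have opposite signs, so $|\lambda_i''|\le5T$. The behavior at the two ends follows from $c''(0)<0$ and from the expansion $\lambda_i=r+1/(2r)+O(r^{-3})$, which is a convergent series in $1/r$.

With $p=1-\ve+T'z$ we have $\ddot\psi=2T'^2(p^2+4\ve)^{-3/2}$, and therefore
\[
(\lambda_i^2)'''=-24T'^2r\,\big[(1+\ve)^2-T'^2z^2\big](p^2+4\ve)^{-5/2}.
\]
A multiple zero of $\lambda_i''$ in $(0,\infty)$ would thus satisfy $T'z=1+\ve$. At that point $0.4998\le\psi\le0.5$, and
\[
\lambda_i\lambda_i''=1-\dot\psi-2z\ddot\psi-(1-\dot\psi)^2/c^2\le1+0.25T'-0.49T'-0.99<0.
\]

(ii) Let $C_e=T$, $y=1+C_\sigma z$ and $H=\ve\lambda_\sigma^2$. Thus $H=y+\ve\psi$ or $H=y+\ve$. We have
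\[
\sqrt\ve\,\lambda_\sigma'=\frac{r\dot H}{H^{1/2}},\qquad\sqrt\ve\,\ell_\sigma=\frac{H-z\dot H}{H^{1/2}},\qquad\sqrt\ve\,\lambda_\sigma''=\frac{\dot H(H-z\dot H)+2zH\ddot H}{H^{3/2}}.
\]
Here $H/y\in[1,1+\ve]$, $\dot H/C_\sigma\in[1-\ve,1]$, $H-z\dot H\in[1,1+2\ve]$ and $0\le2zH\ddot H\le5\ve C_\sigma$. So, up to relative errors of at most $1\%$, the three quantities above equal
\[
\big(C_\sigma(1-1/y)\big)^{1/2},\qquad y^{-1/2},\qquad C_\sigma y^{-3/2}.
\]
If $\lambda_\sigma'\le\sqrt{2T}$, then $1-1/y\le2.1\ve$. Since $\ve^{-1/2}\ge31.6$, this proves (ii).

(iii) If $\lambda_b'(r)=\lambda_e'(r')$, then the value of $y$ for the branch $b$ satisfies $1-1/y\le1.05T/C_b\le0.175$. Hence $\lambda_b''(r)\ge4T\ve^{-1/2}>\lambda_e''(r')$. Now view $r$ and $\ell_\sigma$ as functions of the speed $V=\lambda'_\sigma$. Then $dr/dV=1/\lambda_\sigma''$ and $d\ell_\sigma/dV=-r$. The two branches agree at $V=0$, so the remaining claims follow by integration.
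\end{proof}

\begin{lemma}\label{ibp}
Let $F\in C_c^\infty(\R^3)$, let $\Theta$ be real, and let $R>0$. Assume that on the support of $F$ we have $|\partial^\alpha F|\lesssim_\alpha R^{|\alpha|}$ for all $\alpha$, and $|\partial^\alpha\Theta|\lesssim_\alpha R^{|\alpha|}$ for $|\alpha|\ge2$. Then, for all $H\ge1$ and all $k$,
\[
\Big|\int e^{i\Theta}F\,\big[1-\varphi\big(|\nabla\Theta|/(HR)\big)\big]\,d\xi\Big|\lesssim_kH^{-k}|\operatorname{supp}F|.
\]
\end{lemma}

\begin{proof}
Rescale so that $R=1$. All derivatives of the amplitude are then bounded. On its support, $\nabla\Theta/|\nabla\Theta|^2$ and all its derivatives are $O(1/H)$. Integrate by parts $k$ times.
\end{proof}

\begin{lemma}\label{dispersive}
For $\sigma\in\{i,e,b\}$ and $t\in\R$,
\begin{equation}\label{d43}
\|e^{it\Lambda_\sigma}q(D)P_KF\|_\infty\lesssim(K^{1/3}+K^3)\jb t^{-4/3}\|F\|_1.
\end{equation}
The same norm is $O(\jb K^3|t|^{-3/2}\|F\|_1)$, except when $\sigma=i$ and $K$ belongs to a fixed finite set.
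\end{lemma}

\begin{proof}
The kernel of $q(D)\widetilde P_K$ is bounded in $L^1$, so we may take $q=1$. Let $t>0$. The kernel of $e^{it\Lambda_\sigma}P_K$ is $O(K^3)$, and it equals
\[
\frac{C}{|x|}\int_0^\infty e^{it\lambda_\sigma(r)}\sin(r|x|)\,\big[\varphi(r/K)-\varphi(2r/K)\big]\,r\,dr.
\]
Let $V=\lambda_\sigma'(K)$, so that $K/V\lesssim\jb K$. If $|x|\ll Vt$, integration by parts in $\R^3$ gives the bound $K^3(KVt)^{-3/2}\lesssim\jb K^{3/2}t^{-3/2}$. Otherwise van der Corput's lemma gives $K(Vt)^{-1}(t\min|\lambda_\sigma''|)^{-1/2}$, with the minimum taken over the support of the integrand. By Lemma \ref{disp} this is $O(\jb K^{5/2}t^{-3/2})$, except for finitely many $K$ on the ion branch. For those $K$ we have $|\lambda_i''|+|\lambda_i'''|\gtrsim1$, and van der Corput's lemma gives $\jb t^{-4/3}$. Interpolation with the bound $K^3$ proves \eqref{d43} in the other cases.
\end{proof}

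\begin{lemma}\label{data}
If $\|F\|_Z\le1$, then, for all $K$, all real $R\ge1$, all $t\in\R$ and $\sigma\in\{i,e,b\}$,
\begin{gather}
\|F\|_{L^2(|x|\ge R)}\lesssim R^{-0.99},\qquad\|P_KF\|_2\lesssim K^{0.99},\label{data1}\\
\big\|\mathcal F[\varphi(x/R)P_Kq(D)F]\big\|_\infty\lesssim K^{-1/2}\log(2R),\label{data2}\\
\|e^{it\Lambda_\sigma}q(D)F\|_Y\lesssim\jb t^{-1.009}.\label{data3}
\end{gather}
\end{lemma}

\begin{proof}
The atoms $F_{K,R}=\varphi_R^KP_KF$ have $KR\ge1$. By Definition \ref{Zdef},
\[
\|F_{K,R}\|_2\lesssim\min(K^\beta,K^{-10})R^{-0.99},\qquad\|\widehat{F_{K,R}}\|_\infty\lesssim K^{-1/2}.
\]
Summation gives \eqref{data1}, and also \eqref{data3} for $|t|\le1$. In \eqref{data2}, each of the $O(\log 2R)$ atoms $F_{K,R'}$ with $R'\le R^2$ contributes $O(K^{-1/2})$. Each of the others contributes $O(R^{3/2}\|F_{K,R'}\|_2)$, and these terms sum to $O(K^{-1/2})$.

For \eqref{data3} we may now assume that $t\ge1$ and $q=1$. Write $F_{K,R}=h_1+h_2$ as in Definition \ref{Zdef}, and multiply both terms by $\varphi(x/(2R))$. They are then supported in $|x|\le4R$, and
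\[
\|h_1\|_2\lesssim c_KR^{-1.01},\qquad\|h_2\|_2\lesssim c_K'R^{-0.99},\qquad\|\widehat{h_2}\|_{L^1(|\xi|\le4K)}\lesssim c_K'K^2R^{-1.46},
\]
where $c_K=(K^{\beta/2}+K^{10})^{-1}$ and $c_K'=c_K\min(K,1/K)^{10}$. We have to sum $\jb K^4\|e^{it\Lambda_\sigma}\widetilde P_Kh\|_\infty$ over these functions $h$. The terms $h_2$ with $R\ge t^{0.8}$ contribute $O(t^{-1.1})$ by the last bound, and we discard them.

Suppose that $K$ is not exceptional in Lemma \ref{dispersive}. Then
\[
\|e^{it\Lambda_\sigma}\widetilde P_Kh\|_\infty\lesssim\min(K,\jb K^2R/t)^{3/2}\|h\|_2.
\]
The sum over $R$ is $O(c_KK^{0.49}\jb K^{2.02}t^{-1.01})$ for $h_1$, and $O(c_K'\jb K^3t^{-1.09})$ for $h_2$. Both are summable in $K$ with the weight $\jb K^4$.

For the finitely many exceptional $K$, the atoms with $R\le t^{1/2}$ contribute $O(t^{-4/3+0.255})$ by \eqref{d43}. The terms $h_1$ with $R\ge t$ contribute $O(t^{-1.01})$ by Bernstein's inequality. For $t^{1/2}<R<t$ we apply Lemma \ref{ibp} with $H=t^{0.0001}$. Up to a negligible error, it restricts the frequency to the set where $|\nabla\Lambda_i(\xi)+x/t|\le\nu:=2HR/t$. Since $\lambda_i'\approx1$ and the zeros of $\lambda_i''$ are simple, this set meets $|\xi|\approx1$ in measure $O(\nu^2\nu^{1/2})$. The atom therefore contributes $O(\nu^{5/4}\|h\|_2)$. The sum over $R$ is $O(t^{-1.009})$ for $h_1$, and $O(t^{-1.04})$ for $h_2$.
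\end{proof}

\section{The near-resonant set}\label{appB}

We prove Lemma \ref{measure}. For $j=0,1,2$ we write $\lambda_j=\lambda_{\sigma_j}$ and $\ell_j=\ell_{\sigma_j}(r_j)$. On $\RR$ we have $|\Phi|\lesssim N^{-39}$ and $|\lambda_1'(r_1)-\lambda_2'(r_2)|\le\kappa$. Where the input speeds are bounded below, we also have
\begin{equation}\label{angle}
\angle(\iota_1\xi_1,\iota_2\xi_2)\lesssim\kappa,\qquad r_0=|\iota_1r_1+\iota_2r_2|+O(K\kappa).
\end{equation}
The first assertion of the lemma is clear if $\sigma_0=i$. A Klein--Gordon output will occur only in Steps 5 and 6, where $K_0\approx1$.

\medskip
\textbf{Step 1. Two ion inputs.} The odd extension of $\lambda_i$ has Lipschitz constant $c(0)$. By \eqref{angle},
\[
|\iota_1\lambda_i(r_1)+\iota_2\lambda_i(r_2)|\le c(0)r_0+O(N\kappa).
\]
A Klein--Gordon output has $\lambda_0(r_0)\ge\max(30,20c(0)r_0)$, so it cannot occur. Thus $\sigma_0=i$. For $0<r\le r'\lesssim N$, Lemma \ref{disp}(i) gives
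\begin{equation}\label{subadd}
\lambda_i(r)+\lambda_i(r')-\lambda_i(r+r')\ge r\,[c(r)-c(r+r')]\gtrsim N^{-4}rr'^2.
\end{equation}
We apply this to the two smallest of $r_0,r_1,r_2$, and find $|\Phi|\gtrsim N^{-4}K_0K_1K_2$ for every choice of signs. If $\RR\ne\emptyset$, it follows that
\[
w\lesssim N^4/(K_1K_2),\qquad K_1K_2\lesssim N^4\gamma.
\]
For fixed $\xi_j$, the vector $\xi_{j'}$ lies in a cone of aperture $O(\kappa)$, and $|r_{j'}-r_j|\lesssim K_0$. Hence $I_j\lesssim N^4K_0\kappa^2K_{j'}/K_j$. Taking for $\xi_j$ the smaller input, we get
\[
I\lesssim K^3I_j\lesssim N^4K_0K\kappa^2K_1K_2\lesssim N^8K_0K\kappa^2\gamma.
\]
Finally, $|\xi_0\times\xi_j|=|\xi_1\times\xi_2|\lesssim K_1K_2\kappa$. For fixed $\xi_0$, the smaller input therefore lies in a ball of radius $4K$ and within $O(K_1K_2\kappa/K_0)$ of a line. This set has measure $O(K^2\cdot K_1K_2\kappa/K_0)$, so $I_0\lesssim N^4K^2\kappa/K_0$.

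\medskip
\textbf{Step 2. Klein--Gordon inputs that nearly cancel.} Suppose that
\begin{equation}\label{cancel}
\sigma_0=i,\qquad K_1\approx K_2,\qquad K_0\lesssim N^3\min(1,K)\,\kappa.
\end{equation}
Then $I_0\lesssim N^2K^2$ by \eqref{sublevel}. For fixed $\xi_j$ we use \eqref{bipolar} in the variables $r_0,r_{j'}$, and integrate first in $r_0$. Since $\lambda_i'\approx1$ and $|r_{j'}-r_j|\lesssim K_0$, we get $I_j\lesssim K_0^3\log S$ and $I\lesssim K^3K_0^3\log S$. These bounds imply \eqref{slices}. As $K_0<N^4K\kappa$, nothing more is required.

We claim that \eqref{cancel} holds if $\sigma_1=\sigma_2\in\{e,b\}$, $\iota_1=-\iota_2$ and $\RR\neq\emptyset$. Indeed, $\nabla^2\Lambda_{\sigma_1}\gtrsim N^{-3}$ for $|\xi|\lesssim N$, so $r_0\lesssim N^3|V_1-V_2|\le N^3\kappa$. Also $|\lambda_1(r_1)-\lambda_1(r_2)|\lesssim r_0\max(r_1,r_2)$. The condition $|\Phi|\le\gamma a$ now forces $\sigma_0=i$ and $\max(r_1,r_2)\gtrsim1$.

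\medskip
\textbf{Step 3. Compactness in the remaining cases.} From now on either $\sigma_1\ne\sigma_2$, or $\sigma_1=\sigma_2\in\{e,b\}$ and $\iota_1=\iota_2$. By Lemma \ref{disp},
\begin{equation}\label{hess}
\iota_1\lambda_1''(r_1)+\iota_2\lambda_2''(r_2)\ne0\qquad\text{whenever }\lambda_1'(r_1)=\lambda_2'(r_2).
\end{equation}
Consider a sequence of points in sets $\RR$, with $S\to\infty$ and any admissible parameters. We claim that it is bounded.

Suppose that $\sigma_1=\sigma_2$. Then $|\xi_1-\xi_2|\lesssim N^3\kappa$, so $|2\lambda_1(r_1)-\lambda_0(2r_1)|\lesssim N^{-37}$. We cannot have $\sigma_0=\sigma_1$, because
\[
2\lambda_1(r)-\lambda_1(2r)=2r\int_r^{2r}\ell_{\sigma_1}(s)s^{-2}\,ds\gtrsim\jb r^{-1}.
\]
So $\lambda_0$ and $\lambda_1$ have different slopes at infinity, and $r_1$ is bounded.

Suppose that $\sigma_1\ne\sigma_2$, and let $\sigma_1$ be the later branch in the order $i,e,b$. Its slope at infinity exceeds $\sup\lambda_2'$, so $r_1$ is bounded. If $r_2\to\infty$, then $\Phi\to0$ forces $\sigma_0=\sigma_2$ and $\iota_0=-\iota_2$. Taylor's formula then gives
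\[
\Phi=\iota_1\lambda_1(r_1)-\xi_1\cdot V_2+o(1)=\iota_1\ell_1+o(1),
\]
which contradicts Lemma \ref{disp}(ii). The claim follows.

The limit points of $(r_1,r_2)$ along all such sequences form a compact set. For large $S$, any fixed neighborhood of this set contains all the pairs $(r_1,r_2)$ that occur in $\RR$. It therefore suffices to prove the lemma for the part of $\RR$ that lies over a small neighborhood of one limit point. At such a point $\Phi=0$ and the input speeds are equal. If a Klein--Gordon input frequency vanishes there, then both speeds vanish. This leaves the three cases below.

\medskip
\textbf{Step 4. The limit point is the origin.} Both inputs are of Klein--Gordon type. Since $\lambda_e(0)=\lambda_b(0)$, the equation $\Phi=0$ forces $\sigma_0=i$ and $\iota_1=-\iota_2$. Hence $\{\sigma_1,\sigma_2\}=\{e,b\}$. Near the origin, $|\Phi|\le\gamma a$ gives $|r_1-r_2|\le r_0\lesssim r_1^2+r_2^2$. Since $\lambda_b''(0)>\lambda_e''(0)$, it follows that $\kappa\ge|\lambda_1'(r_1)-\lambda_2'(r_2)|\gtrsim r_1\approx r_2$. Thus $K_0\lesssim K\kappa$, and \eqref{cancel} holds.

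\medskip
\textbf{Step 5. Both input frequencies are nonzero at the limit point.} At that point $V_1=V_2=V\omega$, with $V>0$ and $|\omega|=1$, and $\xi_j=\iota_jr_j\omega$ for $j=1,2$.

We first show that $r_0>0$. Otherwise $r_1=r_2$ and $\iota_1=-\iota_2$, so $\sigma_1\ne\sigma_2$. By Lemma \ref{disp}(iii), one input is an ion wave. Then $|\lambda_1(r_1)-\lambda_2(r_2)|=|\ell_1-\ell_2|$ lies strictly between $0$ and $\lambda_e(0)$. It cannot equal $\lambda_0(0)$, and this contradicts $\Phi=0$.

Thus $V_0=V'\omega$ for some $V'\neq0$. We show next that $V'\ne V$. Otherwise $\sum\iota_jr_j=0$ and $\sum\iota_j\ell_j=\Phi=0$. After relabeling the three waves,
\[
r_0=r_1+r_2,\qquad\ell_0=\ell_1+\ell_2,
\]
and all terms are positive. Suppose that $\sigma_0\in\{e,b\}$. By Lemma \ref{disp}(iii), no Klein--Gordon wave with the same speed has both a smaller $r$ and a smaller $\ell$. So the other two are ion waves, and $30\le\ell_0\le2$, which is absurd. Suppose that $\sigma_0=i$. Then $\ell_1,\ell_2\le1$, so all three are ion waves, which we have excluded.

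We return to the original labels and work near the limit point, where all $K_j\approx1$. If $\xi_j$ is fixed, then by \eqref{angle} the direction of $\xi_{j'}$ lies in a cap of radius $O(\kappa)$. Along each such direction $|\partial_{r_{j'}}\Phi|$ is close to $|V-V'|$. Hence $I_j\lesssim\kappa^2\log S$.

By \eqref{hess}, the map
\begin{equation}\label{chart}
(r_1,r_2)\mapsto\big(\lambda_1'(r_1)-\lambda_2'(r_2),\ \iota_1r_1+\iota_2r_2\big)
\end{equation}
is a local diffeomorphism. For fixed $r_0$, \eqref{angle} therefore confines $r_1$ to an interval of length $O(\kappa)$. Integrating first in $r_2$ in \eqref{bipolar}, we obtain
\begin{equation}\label{I0}
I_0\lesssim K_1K_2\,\kappa\log S.
\end{equation}

Finally, let $\Phi_\parallel(r_1,r_2)$ be the value of $\Phi$ when $r_0=|\iota_1r_1+\iota_2r_2|$. It is $O(\kappa+\gamma)$ on $\RR$, and its gradient at the limit point is $(V-V')(\iota_1,\iota_2)$. So \eqref{chart} remains a local diffeomorphism when its second component is replaced by $\Phi_\parallel$. This confines $r_2$ to an interval of length $O(\kappa+\gamma)$, and $I\lesssim(\kappa+\gamma)I_2$.

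\medskip
\textbf{Step 6. An ion input frequency vanishes at the limit point.} Say $\sigma_1=i$ and $r_1=0$. Then $\lambda_2'(r_2)=c(0)$ and $r_0=r_2>0$. The equation $\Phi=0$ forces $\sigma_0=\sigma_2=:\sigma\in\{e,b\}$ and $\iota_0=-\iota_2$. We may take $\iota_2=1$. Near the limit point $K_0\approx K_2\approx1$, and $K=K_1$ is small. The proof of \eqref{I0} applies without change. With $\xi_1=r_1\omega_1$ we have
\[
\Phi=r_1\Psi,\qquad\Psi=\iota_1c(r_1)-\int_0^1\omega_1\cdot\nabla\Lambda_\sigma(\xi_2+\theta r_1\omega_1)\,d\theta.
\]
The number $h=\omega_1\cdot\nabla^2\Lambda_\sigma(\xi_2)\omega_1$ is comparable to $1$, and $c'(0)=0$. With the directions of $\xi_1$ and $\xi_2$ fixed, we find
\begin{gather*}
\partial_{r_1}\Psi=-h/2+O(r_1),\qquad\partial_{r_2}\Phi=-\lambda_\sigma''(r_2)\,\xi_1\cdot\xi_2/r_2+O(r_1^2),\\
\Psi=\omega_1\cdot(V_1-V_2)-hr_1/2+O(r_1^2).
\end{gather*}
By the first two formulas and \eqref{angle}, the integral of $w$ in $r_1$ or in $r_2$ is $O(K_1^{-1}\log S)$. Integration over the caps gives
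\[
I_2\lesssim K_1\kappa^2\log S,\qquad I_1\lesssim K_1^{-1}\kappa^2\log S.
\]
By the third formula, $r_1^2\lesssim\kappa+\gamma$ on $\RR$. Hence $|\lambda_\sigma'(r_2)-c(0)|\lesssim\kappa+r_1^2\lesssim\kappa+\gamma$. So $r_2$ lies in an interval of length $O(\kappa+\gamma)$, and $I\lesssim(\kappa+\gamma)I_2$. This completes the proof of Lemma \ref{measure}. \qed

\begin{thebibliography}{99}

\bibitem{BG} F. Bernicot and P. Germain, \emph{Bilinear dispersive estimates via space-time resonances, part II: dimensions 2 and 3}, arXiv:1310.3659.

\bibitem{De} Y. Deng, \emph{Multispeed Klein--Gordon systems in dimension three}, Int. Math. Res. Not. (2018); arXiv:1602.01820.

\bibitem{DIP} Y. Deng, A. D. Ionescu and B. Pausader, \emph{The Euler--Maxwell system for electrons: global solutions in 2D}, Arch. Ration. Mech. Anal. 225 (2017); arXiv:1605.05340.

\bibitem{Ge} P. Germain, \emph{Global existence for coupled Klein--Gordon equations with different speeds}, Ann. Inst. Fourier 61 (2011); arXiv:1005.5238.

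\bibitem{GM} P. Germain and N. Masmoudi, \emph{Global existence for the Euler--Maxwell system}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014); arXiv:1107.1595.

\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah, \emph{Global solutions for 3D quadratic Schr\"odinger equations}, Int. Math. Res. Not. (2009), 414--432.

\bibitem{Gu} Y. Guo, \emph{Smooth irrotational flows in the large to the Euler--Poisson system in $\R^{3+1}$}, Comm. Math. Phys. 195 (1998), 249--265.

\bibitem{GIP} Y. Guo, A. D. Ionescu and B. Pausader, \emph{Global solutions of the Euler--Maxwell two-fluid system in 3D}, Ann. of Math. 183 (2016), 377--498; arXiv:1303.1060.

\bibitem{GP} Y. Guo and B. Pausader, \emph{Global smooth ion dynamics in the Euler--Poisson system}, Comm. Math. Phys. 303 (2011), 89--125.

\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Scattering theory for the Gross--Pitaevskii equation in three dimensions}, Commun. Contemp. Math. 11 (2009), 657--707.

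\bibitem{IL} A. D. Ionescu and V. Lie, \emph{Long term regularity of the one-fluid Euler--Maxwell system in 3D with vorticity}, Adv. Math. 325 (2018); arXiv:1611.03756.

\bibitem{IP} A. D. Ionescu and B. Pausader, \emph{Global solutions of quasilinear systems of Klein--Gordon equations in 3D}, J. Eur. Math. Soc. 16 (2014); arXiv:1208.2661.

\bibitem{Ka} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Ration. Mech. Anal. 58 (1975), 181--205.

\bibitem{Si} T. Sideris, \emph{Formation of singularities in three-dimensional compressible fluids}, Comm. Math. Phys. 101 (1985), 475--485.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
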